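\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathcal{E}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[On the real-valued OSSS inequality]{On the best constant in the OSSS inequality for real-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality
$$ \Var f\leq C\sum_i \delta_i I_i(f)$$
for a real-valued function $f$ of independent fair bits, where $I_i(f)$ is the $L^2$ influence of the $i$-th bit and $\delta_i$ is the probability that a decision tree computing $f$ reads it. O'Donnell, Saks, Schramm and Servedio asked in 2005 whether $C$ can be an absolute constant. We show that it cannot. The best constant is of exact order $t$ for trees making $t$ queries on average, and it lies between $ck^\alpha$ and $16\sqrt k$ for trees of depth $k$, for some $\alpha>0$. We also show that the cumulative form of the Schramm--Steif inequality fails by a power, even for monotone Boolean functions. The examples are related to the explicit value function of an optimal stopping problem.
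\end{abstract}

\maketitle

\section{Introduction.}
We study algorithms which uncover independent random bits one at a time and stop once a given function of these bits is known. O'Donnell, Saks, Schramm and Servedio \cite{OSSS} discovered that such an algorithm improves the Efron--Stein inequality \cite{ES} for a two-valued function: the contribution of each bit can be multiplied by the probability that the bit is read. This result, known as the OSSS inequality, was first applied to lower bounds in query complexity. Through the work of Duminil-Copin, Raoufi and Tassion \cite{DRT}, it has also become a basic tool in the study of phase transitions.

Our aim is to answer the question, left open in \cite{OSSS}, of whether the same improvement holds for real-valued functions. To state it, we need some definitions. Let $x$ be uniformly distributed on $\{-1,1\}^n$. For $S\subseteq\{1,\ldots,n\}$ and $f:\{-1,1\}^n\to\R$, put $\chi_S(x)=\prod_{i\in S}x_i$ and $\hat f(S)=\E f\chi_S$. The discrete derivatives and the influences of $f$ are
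$$ \partial_if(x)=\frac{f(x^{i\to 1})-f(x^{i\to -1})}{2},\qquad I_i(f)=\E(\partial_if)^2=\sum_{S\ni i}\hat f(S)^2,$$
where $x^{i\to a}$ is $x$ with its $i$-th coordinate set to $a$. An \emph{algorithm}, or randomized decision tree, reads distinct bits of $x$ one by one. The choice of the next bit and the decision to stop may depend on the values seen so far and on auxiliary randomness independent of $x$. The algorithm \emph{computes} $f$ if the bits it has read always determine $f(x)$ when it stops. We write $\tau$ for the number of bits read and $\delta_i$ for the probability that $x_i$ is read, so that $\E\tau=\sum_i\delta_i$. We are interested in the inequality
\begin{equation}\label{main_ineq}
\Var f\leq C\,\EE(f),\qquad\text{where}\quad \EE(f)=\sum_{i=1}^n\delta_iI_i(f),
\end{equation}
for a function $f$ and an algorithm computing it.

For $f$ with values in $\{-1,1\}$, \eqref{main_ineq} holds with $C=1$; this is the OSSS inequality. For real-valued $f$, Corollary 3.4 of \cite{OSSS} gives $C=k$ if $\tau\leq k$. An example on three bits, given in the same paper, shows that a constant slightly larger than $1$ is needed. The authors asked whether the factor $k$ can be lowered and, in particular, whether an absolute constant suffices. Gross \cite{G} later obtained a version with the degree of $f$ in place of $k$, in his study of fractional query algorithms. We know of no earlier example in which $\Var f/\EE(f)$ is large.

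Let $C_k$ be the best constant in \eqref{main_ineq} over all $n$, all real-valued $f$ and all algorithms with $\tau\leq k$. Let $\overline C_t$ be defined in the same way, under the constraint $\E\tau\leq t$. Our main result, proved in Section \ref{sec4}, is the following.

\begin{theorem}\label{main_theorem}
Inequality \eqref{main_ineq} does not hold with any absolute constant. More precisely:
\begin{enumerate}[{\rm (i)}]
\item for every $t\geq 1$ we have $\ (t-10)/16\leq \overline C_t\leq 16\,t$;
\item there are $c,\alpha>0$ such that $\ ck^\alpha\leq C_k\leq 16\sqrt k\ $ for every $k\geq 1$.
\end{enumerate}
\end{theorem}

Thus $\overline C_t$ is determined up to an absolute factor. The factor $k$ of \cite{OSSS} can be replaced by a smaller power of $k$, but not by $k^{o(1)}$. We do not find the exact exponent in (ii).

The construction has a consequence for Boolean functions as well. Schramm and Steif \cite[Theorem 1.8]{SS} proved that if $f$ is computed by an algorithm with $\max_i\delta_i\leq u$, then $\sum_{|S|=\ell}\hat f(S)^2\leq u\ell\,\E f^2$ for each $\ell\geq1$. They asked for the sharp form of this estimate; see \cite{GS} for background. Summing it over the levels $1,\ldots,\ell$ gives the factor $u\ell^2$. The natural strengthening is
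\begin{equation}\label{cumulative}
\sum_{0<|S|\leq \ell}\hat f(S)^2\leq C\,u\ell\;\E f^2
\end{equation}
with an absolute constant $C$. It would imply that any noise much larger than $u$ decorrelates $f$. This is false, by a power of $u$.

\begin{theorem}\label{second_theorem}
There are $\beta\in(0,1)$ and $c_1<\infty$ with the following property. For every $u\in(0,1)$ there is a monotone function $f:\{-1,1\}^n\to\{-1,1\}$, computed by an algorithm with $\max_i\delta_i\leq u$, such that
$$ \sum_{0<|S|\leq c_1u^{\beta-1}}\hat f(S)^2\geq \frac14.$$
\end{theorem}

Let us describe the approach. Parts of it resemble the method which Bednarz, Ernst and Os\k{e}kowski \cite{BEO} used to find the best constant in a bound for the diameter of the stopped spider process. That method has two ingredients.

\smallskip

(A) Use homogeneity to pass from the best constant to an optimal stopping problem, and identify the value function of that problem explicitly.

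\smallskip

(B) Lower the dimension by keeping track of extreme ribs only, and by gluing rays together.

\smallskip

In our setting the bits are placed along the rays of a spider. The algorithm moves outward along a ray, and returns to the center to try another one whenever it sees a $-1$. A computation on a single ray, which can be phrased as in (A), already shows that \eqref{main_ineq} has no absolute constant. The value function turns out to be governed by one rib, the run of $1$'s at the far end of the ray. Keeping only this rib and gluing the rays into a binary tree gives the sharp order of $\overline C_t$. A Gaussian version of the same function can be composed with itself, which produces the powers in Theorems \ref{main_theorem}(ii) and \ref{second_theorem}.

No theorem of \cite{BEO} is needed. Several ideas used below are known. Lemma \ref{hybrid} and its proof come from \cite{OSSS}. The passage from $L^1$ to $L^2$ by truncation at a median is the usual proof of Cheeger's inequality (cf.\ \cite{LS}). The spectral formula for a mean hitting time is classical (cf.\ \cite{AF}), and amplification by composition is a standard device in query complexity.

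Section \ref{sec2} solves the stopping problem on one ray and passes from the ray to the spider. Section \ref{sec3} constructs the two families of functions behind the lower bounds. Section \ref{sec4} contains the upper bounds, the composition argument and the proofs of both theorems.

\section{Preparation.}\label{sec2}

\subsection{A related optimal stopping problem}\label{ray}
We start with a single ray carrying the bits $x_1,\ldots,x_K$. Put $N=2^K$ and $\one=(1,\ldots,1)$. The discussion has three steps.

\smallskip

\emph{Step 1.} Read $x_1,x_2,\ldots$ in this order and stop at the first $-1$, or after $x_K$. The bit $x_j$ is read with probability $w_j=2^{1-j}$, and with probability $1/N$ we discover that $x=\one$. We look for a function $g$ whose value at $\one$ is far from its mean, although
$$ \EE_K(g)=\sum_{j=1}^Kw_jI_j(g)$$
is small. That is, we want the best constant $\kappa_K$ in
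\begin{equation}\label{ray_ineq}
\frac1N\big(g(\one)-\E g\big)^2\leq \kappa_K\,\EE_K(g).
\end{equation}
By homogeneity, $N\kappa_K$ is the supremum of $2(g(\one)-\E g)-\EE_K(g)$ over all $g$.

Let $X$ be the Markov process on $\{-1,1\}^K$ which resamples its $j$-th coordinate at rate $w_j$. Its generator satisfies
$$ L\chi_S=-\lambda_S\chi_S,\qquad \lambda_S=\sum_{j\in S}w_j,$$
so $\EE_K(g)=\sum_S\lambda_S\hat g(S)^2=-\E\, gLg$. A maximizer of the above expression must therefore satisfy $Lg=1$ away from $\one$. This is the equation which holds in the continuation region of the optimal stopping problem
\begin{equation}\label{stopping}
\mathbb U(x)=\sup_\sigma\E_x\big(\Lambda\, 1_{\{X_\sigma=\one\}}-\sigma\big).
\end{equation}
Here $\Lambda$ is a large reward and $\sigma$ runs over the integrable stopping times of $X$.

\smallskip

\emph{Step 2.} Define
$$ h(x)=\sum_{S\neq\emptyset}\frac{1-\chi_S(x)}{\lambda_S}.$$
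Then $h\geq0$, $h(\one)=0$, and
$$ Lh=\sum_{S\ne\emptyset}\chi_S=N1_{\{x=\one\}}-1.$$
Suppose that $\Lambda\geq\max h$ and put $U=\Lambda-h$. This function majorizes the gain in \eqref{stopping} and agrees with it at $\one$. Moreover $LU\leq1$, with equality away from $\one$. Hence $U(X_s)-s$ is a supermartingale, and it is a martingale until $X$ reaches $\one$. Optional stopping gives $\mathbb U=U$, and it is optimal to stop at the first visit to $\one$.

\smallskip

\emph{Step 3.} The value function gives the best constant.

\begin{lemma}\label{ray_lemma}
We have $\kappa_K=\frac12\sum_{l=1}^{N-1}l^{-1}$, and equality holds in \eqref{ray_ineq} for $g=U$ and for $g=h$.
\end{lemma}
\begin{proof}
By the uniqueness of binary expansions, the numbers $\lambda_S$, $S\neq\emptyset$, are exactly $2l/N$, $l=1,\ldots,N-1$. By the Cauchy--Schwarz inequality,
$$ \big(g(\one)-\E g\big)^2=\Big(\sum_{S\neq\emptyset}\hat g(S)\Big)^2\leq \EE_K(g)\sum_{S\neq\emptyset}\frac1{\lambda_S}=\EE_K(g)\,\frac N2\sum_{l=1}^{N-1}\frac1l.$$
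Equality holds when $\hat g(S)$ is proportional to $1/\lambda_S$ for $S\neq\emptyset$.
\end{proof}

\subsection{From one ray to the spider}
Lemma \ref{ray_lemma} does not yet contradict \eqref{main_ineq}, because the procedure of Step 1 does not compute $h$. It only certifies, from time to time, that $h$ vanishes. This defect disappears when there are many rays.

We need the argument in two settings. The coordinates of $y=(y_1,\ldots,y_s)$ will be either independent fair bits or independent standard Gaussian variables. In the Gaussian setting, all functions are smooth, bounded, and have bounded first and second derivatives. We then put $I_j(\varphi)=\E(\partial\varphi/\partial y_j)^2$, and define algorithms, $\delta_j$ and $\EE$ as before. By the \emph{sign} of a number we mean whether it is negative or not.

A \emph{test} for a function $\varphi$ is a deterministic procedure which reads some coordinates of $y$ and then declares success or failure. All its decisions depend only on the signs of the coordinates read. We require that $\varphi(y)=0$ whenever it declares success.

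\begin{lemma}\label{spider}
Let $\varphi$ be a nonconstant function. Suppose it has a test which reads $y_j$ with probability $w_j>0$ and succeeds with probability $p>0$. For independent copies $y^{(1)},\ldots,y^{(m)}$ of $y$, put $F_m=\prod_{l=1}^m\varphi(y^{(l)})$. Then $F_m$ is computed by an algorithm whose choices depend only on signs and on auxiliary randomness, and for the coordinate $y^{(l)}_j$ we have
\begin{equation}\label{spider1}
\delta_{l,j}\leq\frac{w_j}{mp}+(1-p)^m,\qquad I_{l,j}(F_m)=\frac{I_j(\varphi)}{\E\varphi^2}\,\E F_m^2.
\end{equation}
Furthermore, as $m\to\infty$, we have $\Var F_m/\E F_m^2\to1$ and
\begin{equation}\label{spider2}
\limsup \E\tau\leq\frac1p\sum_jw_j,\qquad \liminf\frac{\Var F_m}{\EE(F_m)}\geq\frac{p\,\E\varphi^2}{\sum_jw_jI_j(\varphi)}.
\end{equation}
\end{lemma}
\begin{proof}
Apply the test to the blocks $y^{(l)}$ in uniformly random order. At the first success, stop: we know that $F_m=0$. If all $m$ tests fail, which happens with probability $(1-p)^m$, read every remaining coordinate.

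The expected number of tested blocks is at most $1/p$. By symmetry, a given block is tested with probability at most $1/(mp)$, and this event is independent of the coordinates of that block. This gives the first relation in \eqref{spider1}. The second follows from independence. Next,
$$ \frac{\Var F_m}{\E F_m^2}=1-\left(\frac{(\E\varphi)^2}{\E\varphi^2}\right)^m\to1,$$
because $\varphi$ is not constant. To obtain \eqref{spider2}, sum over $l$ and $j$ and use $m(1-p)^m\to0$.
\end{proof}

\begin{cor}\label{unbounded}
Inequality \eqref{main_ineq} does not hold with any absolute constant.
\end{cor}
\begin{proof}
The procedure of Step 1 is a test for $h$, with $p=1/N$. By Lemma \ref{ray_lemma},
$$ \frac{p\,\E h^2}{\EE_K(h)}\geq\frac{(h(\one)-\E h)^2}{N\EE_K(h)}=\kappa_K\geq\frac{K\log 2}{2}.$$
Now apply Lemma \ref{spider} and let $K\to\infty$.
\end{proof}

\section{On the search for the extremal functions}\label{sec3}

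In the example above, the ratio $\Var f/\EE(f)$ is only logarithmic in the number of queries. We now simplify the value function and then improve the example in two directions. Steps 1 and 3 are informal and serve only to explain the definitions. No proof depends on them.

\smallskip

\emph{Step 1.} The value function of Subsection \ref{ray} can be written as
\begin{equation}\label{integral}
U(x)-\E U=\int_0^\infty\Big(\prod_{i=1}^K\big(1+e^{-w_is}x_i\big)-1\Big)\,\mathrm{d}s.
\end{equation}
Consider the times $s$ of order $2^j$. The factors with $i$ well below $j$ are close to $1$, and those with $i$ well above $j$ are close to $2\cdot1_{\{x_i=1\}}$. So these times contribute roughly $N\prod_{i\geq j}1_{\{x_i=1\}}$. Summing over $j$, we are led to
$$ R(x)=\sum_{j=1}^K\prod_{i=j}^K1_{\{x_i=1\}},$$
the length of the rib of $1$'s attached to the far end of the ray. This suggests replacing $h$ by $1-R/K$, a function of one variable. Note that the algorithm explores the ray from one end, while the function measures it from the other.

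\smallskip

\emph{Step 2.} The spider wastes queries, since a test succeeds only with probability $2^{-K}$. We remove the waste by gluing the rays along their initial segments, so that leaving one ray means entering another.

Take the complete binary tree of depth $D\geq1$, with its root at depth $0$ on top. Write $|v|$ for the depth of a vertex $v$, and place a bit $x_v$ at every vertex. The bit at an internal vertex is a \emph{pointer} which selects one of its two children. The selected edges split the vertices into disjoint downward paths, each ending at a leaf. We call these paths \emph{ribs}. Let $a(v)$ be the depth of the top vertex of the rib containing $v$. The rib ending at a leaf $z$ has length $D-a(z)$, so Step 1 suggests the factor $a(z)/D$. We define
\begin{equation}\label{tree_function}
\varphi(x)=\prod_{z\text{ a leaf},\ x_z=1}\frac{a(z)}{D}.
\end{equation}

To test $\varphi$, follow the pointers from the root to a leaf $z$, read $x_z$, and declare success if $x_z=1$. Since $a(z)=0$ for this leaf, success implies $\varphi=0$. For this test,
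\begin{equation}\label{tree_test}
p=\tfrac12,\qquad w_v=2^{-|v|},\qquad \sum_vw_v=D+1.
\end{equation}
The function $\varphi$ is not constant, since it equals $1$ when all the leaves carry $-1$.

\begin{lemma}\label{tree_lemma}
The function \eqref{tree_function} satisfies $I_v(\varphi)\leq 3D^{-2}\,\E\varphi^2$ for every vertex $v$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the $\sigma$-field generated by the pointers. Each internal vertex has exactly one unselected child. Hence, whatever the pointers, one rib starts at depth $0$ and $2^{d-1}$ ribs start at depth $d$, for $1\leq d\leq D$. It follows that
$$ V:=\E[\varphi^2\,|\,\mathcal P]=\prod_{z\text{ a leaf}}\frac{1+a(z)^2/D^2}{2}$$
is deterministic, so $V=\E\varphi^2$. Every factor of this product is at least $\frac12$.

If $|v|-a(v)\geq l$, then the $l$ nearest ancestors of $v$ all point towards $v$. This has probability at most $2^{-l}$, and therefore
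\begin{equation}\label{six}
\E\big(|v|+1-a(v)\big)^2\leq\sum_{l\geq0}(2l+1)2^{-l}=6.
\end{equation}

\smallskip

\noindent\underline{Case I}: $v$ is a leaf. Let $\varphi_v$ be the product \eqref{tree_function} taken over the other leaves. Then
$$ |\partial_v\varphi|=\frac{D-a(v)}{2D}\,\varphi_v,\qquad \E[\varphi_v^2\,|\,\mathcal P]\leq2V.$$
By \eqref{six}, $I_v(\varphi)\leq \frac{6}{4D^2}\cdot 2V=3V/D^2$.

\smallskip

\noindent\underline{Case II}: $v$ is internal. Let $z$ and $z'$ be the leaves reached by following the pointers from the two children of $v$. Neither these leaves nor $a(v)$ depend on $x_v$. One of the numbers $a(z)$, $a(z')$ equals $a(v)$ and the other equals $|v|+1$. Flipping $x_v$ exchanges them and does not change $a$ at any other leaf. Let $\varphi_{z,z'}$ be the product \eqref{tree_function} taken over the leaves other than $z$ and $z'$. Then
$$ |\partial_v\varphi|=\frac{|v|+1-a(v)}{2D}\,1_{\{x_z\neq x_{z'}\}}\,\varphi_{z,z'}.$$
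Given $\mathcal P$, the last two factors are independent, the indicator has mean $\frac12$, and $\E[\varphi_{z,z'}^2\,|\,\mathcal P]\leq4V$. By \eqref{six}, $I_v(\varphi)\leq\frac6{4D^2}\cdot\frac12\cdot4V=3V/D^2$.
\end{proof}

Combining Lemmas \ref{spider} and \ref{tree_lemma} with \eqref{tree_test}, and taking $m$ large, we obtain the following.

\begin{cor}\label{tree_cor}
For every $D\geq1$ there are a nonconstant real-valued function $f$ and an algorithm computing it such that
$$ \E\tau\leq2D+3,\qquad \max_iI_i(f)\leq \frac{4\Var f}{D^2}.$$
\end{cor}

\emph{Step 3.} On rare inputs the algorithm of Corollary \ref{tree_cor} reads exponentially many bits. To obtain a power of the worst-case depth, we shall compose one fixed example with itself. The intermediate values cannot be Boolean, since for Boolean functions there is no gain to multiply. Averaging many independent copies makes them nearly Gaussian, so we need an example with Gaussian inputs.

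Let us return to \eqref{integral}, and replace resampling by Ornstein--Uhlenbeck processes running at the speeds $w_i$. In a time of order $2^j$, the $i$-th coordinate with $i\geq j$ moves by about $2^{-(i-j)/2}$. The indicators in the definition of $R$ should therefore be blurred on this scale.

\smallskip

\emph{Step 4.} Fix a smooth function $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,-1]$, $\psi=1$ on $[0,\infty)$ and $0\leq\psi'\leq2$. Put $\eta_l=2^{-l/2}$, and for $y\in\R^K$ define
\begin{equation}\label{gauss_function}
\rho_j(y)=\prod_{i=j}^K\psi\Big(\frac{y_i}{\eta_{i-j}}\Big),\qquad \varphi(y)=1-\frac1K\sum_{j=1}^K\rho_j(y).
\end{equation}
This function takes values in $[0,1]$, is nonconstant, is nonincreasing in each variable, and vanishes on $[0,\infty)^K$. To test it, read $y_1,y_2,\ldots$ until the first negative coordinate, and declare success if there is none. Under the Gaussian law, $w_i=2^{1-i}$ and $p=2^{-K}$.

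\begin{lemma}\label{gauss_lemma}
For the function \eqref{gauss_function},
$$ \frac{p\,\E\varphi^2}{\sum_{i}w_iI_i(\varphi)}\to\infty\qquad\text{as }K\to\infty.$$
\end{lemma}
\begin{proof}
The density of a standard Gaussian variable $\xi$ is less than $\frac12$. Hence, for $\eta>0$,
$$ \E\,\psi(\xi/\eta)^2\leq\frac{1+\eta}2,\qquad \E\big(\eta^{-1}\psi'(\xi/\eta)\big)^2\leq\frac2\eta.$$
Let $\Pi=\prod_{l\geq0}(1+\eta_l)$, which is finite. By independence, $\E\rho_j^2\leq\Pi\,2^{-(K-j+1)}$, so
$$ \|\varphi\|_2\geq1-\frac{\sqrt\Pi}K\sum_{l\geq1}2^{-l/2}\geq1-\frac{3\sqrt\Pi}{K}.$$
Similarly, for $j\leq i$,
$$ I_i(\rho_j)\leq\frac{2}{\eta_{i-j}}\,\Pi\,2^{-(K-j)}=2\Pi\,2^{i-K}\,2^{-(i-j)/2},$$
while $I_i(\rho_j)=0$ for $j>i$. Since $\sum_{l\geq0}2^{-l/4}<7$, the triangle inequality in $L^2$ gives $I_i(\varphi)\leq98\,\Pi\,2^{i-K}/K^2$. Consequently,
$$ \sum_{i=1}^Kw_iI_i(\varphi)\leq\frac{196\,\Pi}{K}\,p,$$
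and the claim follows.
\end{proof}

\begin{cor}\label{gadget}
There exist an integer $r$, numbers $\beta,b_1,\ldots,b_r\in(0,1)$ and a nonconstant smooth function $G:\R^r\to[0,1]$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item $G$ is nondecreasing in each variable and has bounded first and second derivatives.
\item $G$ is computed by an algorithm whose choices depend only on signs and on auxiliary randomness. Under the Gaussian law, it reads $y_j$ with probability strictly less than $b_j$.
\item Under the Gaussian law, $\sum_{j=1}^rb_j^{1-\beta}I_j(G)\leq\frac12\Var G$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $K$ so that the ratio in Lemma \ref{gauss_lemma} exceeds $2$. Let $G=1-F_m$, where $F_m$ is given by Lemma \ref{spider}. For large $m$ we have $\EE(G)<\frac12\Var G$, and $\delta_j<1$ for every coordinate. Take $b_j$ slightly larger than $\delta_j$, and then take $\beta$ small.
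\end{proof}

\section{Proofs of Theorems \ref{main_theorem} and \ref{second_theorem}}\label{sec4}

We begin with the upper bounds. The first lemma is a case of the two-function inequality of \cite{OSSS}; we recall its short proof.

\begin{lemma}\label{hybrid}
Suppose that an algorithm computes $1_A$. Then every $g:\{-1,1\}^n\to\R$ satisfies
$$ |\Cov(1_A,g)|\leq\sum_i\delta_i\,\E|\partial_ig|.$$
\end{lemma}
\begin{proof}
By conditioning on the auxiliary randomness, we may assume that the algorithm is deterministic. Let $i_1,\ldots,i_\tau$ be the indices it reads on input $x$, and let $x'$ be an independent copy of $x$. Let $x^{[s]}$ be $x$ with the coordinates $i_1,\ldots,i_s$ taken from $x'$. Given the first $s$ queries and their answers, $x^{[s]}$ is uniform. In particular, $x^{[\tau]}$ is uniform and independent of $1_A(x)$. Thus
$$ |\Cov(1_A,g)|=\big|\E\,1_A(x)\big(g(x^{[0]})-g(x^{[\tau]})\big)\big|\leq\E\sum_{s=1}^\tau\big|g(x^{[s-1]})-g(x^{[s]})\big|.$$
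The event $\{\tau\geq s,\,i_s=i\}$ is determined by the first $s-1$ answers. Conditionally on this event, $x^{[s]}$ is obtained from the uniform vector $x^{[s-1]}$ by resampling the coordinate $i$. So the $s$-th summand has conditional mean $\E|\partial_ig|$. It remains to sum over $s$ and $i$.
\end{proof}

\begin{lemma}\label{upper}
If an algorithm with $\tau\leq k$ computes a real-valued function $f$, then
$$ \Var f\leq16\min\{\E\tau,\sqrt k\}\;\EE(f).$$
\end{lemma}
\begin{proof}
\emph{Part 1.} Let $\mu$ be a median of $f$ and put $f_\pm=(f-\mu)_\pm$. The algorithm computes both these functions, and
$$ \Var f\leq\E f_+^2+\E f_-^2,\qquad (\partial_if_+)^2+(\partial_if_-)^2\leq(\partial_if)^2.$$
We may therefore assume that $f\geq0$ and that $A=\{f=0\}$ has probability at least $\frac12$, and prove the bound for $V=\E f^2$ in place of $\Var f$.

\smallskip

\emph{Part 2.} Fix a set $H$ of indices, and let $\tilde x$ be $x$ with the coordinates in $H$ resampled. Put $g(x)=\E[f(\tilde x)^2\,|\,x]$. Since $\E g=V$, we have
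$$ \tfrac12V\leq\PP(A)V\leq\E\,1_Ag+|\Cov(1_A,g)|.$$
The pair $(x,\tilde x)$ is exchangeable and $f$ vanishes on $A$, so
$$ \E\,1_Ag\leq\frac12\E\big(f(x)-f(\tilde x)\big)^2=\sum_{S\cap H\neq\emptyset}\hat f(S)^2\leq\sum_{i\in H}I_i(f).$$
For $i\in H$ we have $\partial_ig=0$. For $i\notin H$ we have $\E|\partial_ig|\leq\E|\partial_i(f^2)|=2\,\E f|\partial_if|$. Lemma \ref{hybrid} and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{split}
\frac V2\leq\sum_{i\in H}I_i(f)+2\,\EE(f)^{1/2}\Big(\E\, f^2\sum_{i\notin H}\delta_i1_{\{\partial_if\neq0\}}\Big)^{1/2}.
\end{equation}

\smallskip

\emph{Part 3.} For $H=\emptyset$, \eqref{split} gives $V/2\leq2(\EE(f)\,V\,\E\tau)^{1/2}$, that is, $V\leq16\,\E\tau\,\EE(f)$.

Next take $H=\{i:\delta_i\geq\theta\}$, where $\theta=1/(2\sqrt k)$. If $\partial_if(x)\neq0$, then the algorithm must read $x_i$ on input $x$. Hence, for each $x$, there are at most $k$ such indices, and \eqref{split} gives
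$$ \frac V2\leq\frac{\EE(f)}\theta+2\big(k\theta\,\EE(f)V\big)^{1/2}\leq\frac{\EE(f)}\theta+4k\theta\,\EE(f)+\frac V4.$$
Thus $V\leq16\sqrt k\,\EE(f)$.
\end{proof}

We turn to the composition argument. From now on, $r$, $\beta$, $b_j$ and $G$ are fixed as in Corollary \ref{gadget}. Let $\Phi$ be the standard normal distribution function. We shall use the Berry--Esseen theorem in the following form \cite[Section XVI.5]{F}: if $W_1,\ldots,W_M$ are independent and identically distributed, with mean $0$ and variance $1$, then the distribution function of $M^{-1/2}\sum_lW_l$ differs from $\Phi$ by at most $3\E|W_1|^3/\sqrt M$.

For a function $Y$ on a discrete cube, put $\Gamma(Y)=\sum_i(\partial_iY)^2$. We call $Y$ \emph{$(\varepsilon,\gamma)$-regular} if it is nondecreasing in each bit, $\E Y=0$, $\E Y^2=1$, and
\begin{equation}\label{regular}
\sup_s|\PP(Y\leq s)-\Phi(s)|\leq\varepsilon,\qquad \max_{i,x}|\partial_iY(x)|\leq\varepsilon,\qquad \big\|(\Gamma(Y)-\gamma)_+\big\|_2\leq\varepsilon\gamma.
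\end{equation}
The point of the next lemma is that the error $\varepsilon$ does not grow under composition.

\begin{lemma}\label{compose}
There are $\varepsilon\in(0,\frac1{200}]$ and an integer $M$ such that the following holds for every $\gamma>0$. Let $Y_1,\ldots,Y_r$ depend on disjoint sets of bits, and suppose that $Y_j$ is $(\varepsilon,b_j^{1-\beta}\gamma)$-regular for each $j$. Let $Z=G(Y_1,\ldots,Y_r)$, and let $Z_1,\ldots,Z_M$ be copies of $Z$ on disjoint sets of bits. Then:
\begin{enumerate}[{\rm (a)}]
\item on the input $(Y_1,\ldots,Y_r)$, the algorithm for $G$ reads $Y_j$ with probability at most $b_j$;
\item the function $Y=(M\Var Z)^{-1/2}\sum_{l=1}^M(Z_l-\E Z)$ is $(\varepsilon,\gamma)$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mathbf Y=(Y_1,\ldots,Y_r)$, $G_j=\partial G/\partial y_j$ and $\gamma_j=b_j^{1-\beta}\gamma$. Let $V_G>0$ be the Gaussian variance of $G$, and let $B$ bound all its first and second derivatives. We choose $\varepsilon$ first and $M$ afterwards.

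\smallskip

\emph{Part 1.} Let $o(1)$ denote a quantity which tends to $0$ as $\varepsilon\to0$, uniformly in $\gamma$ and in the choice of $Y_1,\ldots,Y_r$. Along any sequence of such choices with $\varepsilon\to0$, the first condition in \eqref{regular} and independence force $\mathbf Y$ to converge in law to a standard Gaussian vector. Since $G$ and $G_j$ are bounded and continuous,
$$ \Var Z=V_G+o(1),\qquad \E\, G_j(\mathbf Y)^2=I_j(G)+o(1),\qquad \PP(Y_j\geq0)=\tfrac12+o(1).$$
The probability that the algorithm for $G$ reads a given coordinate is a polynomial in the numbers $\PP(Y_j\geq0)$. By the strict inequality in Corollary \ref{gadget}(b), assertion (a) holds for small $\varepsilon$.

\smallskip

\emph{Part 2.} Suppose that the bit $x_i$ belongs to the set on which $Y_j$ depends. Flipping it changes $Y_j$ by $2|\partial_iY_j|\leq2\varepsilon$. By the mean value theorem,
$$ |\partial_iZ|\leq\big(|G_j(\mathbf Y)|+2B\varepsilon\big)|\partial_iY_j|.$$
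Consequently,
$$ \Gamma(Z)\leq\sum_{j=1}^r\big(|G_j(\mathbf Y)|+2B\varepsilon\big)^2\,\big(\gamma_j+(\Gamma(Y_j)-\gamma_j)_+\big).$$
The first factor in each summand is at most $9B^2$. The last condition in \eqref{regular} therefore gives $\|\Gamma(Z)\|_2\leq18B^2r\gamma$. Together with Corollary \ref{gadget}(c), it also gives
$$ \E\,\Gamma(Z)\leq\sum_{j=1}^r\gamma_j\big(I_j(G)+o(1)\big)\leq\gamma\big(\tfrac12V_G+o(1)\big).$$
We now fix $\varepsilon\leq\frac1{200}$ so small that (a) holds, $\Var Z\geq\frac34V_G$ and $\E\,\Gamma(Z)\leq\frac34V_G\gamma$.

\smallskip

\emph{Part 3.} The function $Y$ is nondecreasing and has mean $0$ and variance $1$. Since $0\leq Z\leq1$, we have $\E|Z-\E Z|^3\leq\Var Z$ and $|\partial_iZ|\leq1$. Hence the left-hand sides of the first two conditions in \eqref{regular} are at most
$$ \frac{3}{\sqrt{M\Var Z}}\leq\frac{6}{\sqrt{MV_G}},$$
where for the first one we used the Berry--Esseen theorem. Finally,
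$$ \Gamma(Y)=\frac1M\sum_{l=1}^M\frac{\Gamma(Z_l)}{\Var Z}$$
is an average of independent, identically distributed variables. By Part 2, its mean is at most $\gamma$ and its standard deviation is at most $24B^2r\gamma/(V_G\sqrt M)$. The latter quantity thus bounds $\|(\Gamma(Y)-\gamma)_+\|_2$. All three conditions in \eqref{regular} hold once $M$ is large, and the choice of $M$ depends only on $\varepsilon$, $B$, $r$ and $V_G$.
\end{proof}

Fix $\varepsilon$ and $M$ as in Lemma \ref{compose}, and an integer $n_0\geq9/\varepsilon^2$. Put
$$ b_*=\min_jb_j,\qquad b^*=\max_jb_j,\qquad \gamma(u)=u^{\beta-1}/b_*.$$
For $u>0$, let $q(u)$ be the least integer $q\geq0$ with $u\geq(b^*)^q$.

\begin{lemma}\label{iterate}
For every $u\in(0,1/b_*]$ there is an $(\varepsilon,\gamma(u))$-regular function $Y^u$ of at most $n_0(Mr)^{q(u)}$ bits which is computed by an algorithm with $\max_i\delta_i\leq u$. In particular,
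\begin{equation}\label{total}
\sum_iI_i(Y^u)=\E\,\Gamma(Y^u)\leq 2u^{\beta-1}/b_*.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $q(u)$. If $q(u)=0$, then $1\leq u\leq1/b_*$, so $\gamma(u)\geq1$. Take $Y^u=n_0^{-1/2}(x_1+\cdots+x_{n_0})$ and read all the bits. Here $\Gamma(Y^u)=1$, and regularity follows from the Berry--Esseen theorem and the choice of $n_0$.

Now let $q(u)\geq1$, so that $u<1$. For every $j$ we have
$$ u/b_j\leq1/b_*,\qquad q(u/b_j)\leq q(u)-1,\qquad \gamma(u/b_j)=b_j^{1-\beta}\gamma(u).$$
Thus Lemma \ref{compose} applies to $Y_j=Y^{u/b_j}$, placed on disjoint sets of bits. Let $Y^u$ be the resulting function. It is regular and has the required number of bits.

To compute it, run the algorithm for $G$ once for each of $Z_1,\ldots,Z_M$. Whenever it requests $Y_j$, run the algorithm for $Y^{u/b_j}$ on the corresponding bits, with fresh auxiliary randomness. Whether $Y_j$ is requested is decided without using those bits or that randomness. By Lemma \ref{compose}(a), each of those bits is therefore read with probability at most $b_j\cdot u/b_j=u$.

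Finally, \eqref{total} follows from the last condition in \eqref{regular}.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Both upper bounds are contained in Lemma \ref{upper}.

For the lower bound in (i), we may assume that $t\geq10$. Apply Corollary \ref{tree_cor} with $D=\lfloor(t-3)/2\rfloor\geq(t-5)/2$. Then $\E\tau\leq t$ and $\EE(f)\leq t\max_iI_i(f)\leq4t\Var f/D^2$. Hence
$$ \overline C_t\geq\frac{(t-5)^2}{16t}\geq\frac{t-10}{16}.$$

For the lower bound in (ii), first let $k\geq n_0$. Let $q$ be the largest integer with $n_0(Mr)^q\leq k$, and put $u=(b^*)^q$. The function $Y^u$ has at most $k$ bits, so its algorithm satisfies $\tau\leq k$. We have $\Var Y^u=1$ and, by \eqref{total}, $\EE(Y^u)\leq2u^\beta/b_*$. Therefore
$$ C_k\geq\frac{b_*}2(b^*)^{-q\beta}\geq\frac{b_*}2\Big(\frac{k}{n_0Mr}\Big)^{\alpha},\qquad\text{where}\quad \alpha=\frac{\beta\log(1/b^*)}{\log(Mr)}>0.$$
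For $k<n_0$ the same final bound holds, because the function $f(x)=x_1$ shows that $C_k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second_theorem}]
Let $Y=Y^u$. Put $f=1$ where $Y\geq0$, and $f=-1$ elsewhere. This function is monotone, and the algorithm for $Y$ computes it. If $\xi$ is standard Gaussian, then $\E\min\{|\xi|,2\}>0.78$. Hence, by \eqref{regular},
$$ \E fY=\E|Y|\geq\int_0^2\PP(|Y|>s)\,\mathrm{d}s\geq0.78-4\varepsilon\geq\frac34.$$
Set $c_1=32/b_*$ and $\ell=c_1u^{\beta-1}$. By \eqref{total},
$$ \sum_{|S|>\ell}\hat Y(S)^2\leq\frac1\ell\sum_iI_i(Y)\leq\frac1{16}.$$
Since $\hat Y(\emptyset)=0$ and $\E f^2=\E Y^2=1$, Parseval's identity and the Cauchy--Schwarz inequality give
$$ \frac34\leq\sum_{S\neq\emptyset}\hat f(S)\hat Y(S)\leq\Big(\sum_{0<|S|\leq\ell}\hat f(S)^2\Big)^{1/2}+\frac14.$$
This is the claim. For this $\ell$, the right-hand side of \eqref{cumulative} equals $Cc_1u^\beta$, which tends to $0$ with $u$.
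\end{proof}

\begin{rem}
The failure of \eqref{main_ineq} is not caused by heavy tails. Truncate $Y^u$ to the interval $[-1,1]$. This increases no influence, and the truncated function takes each of the values $\pm1$ with probability at least $0.15$. So a lower bound of order $k^\alpha$ is already witnessed by monotone functions with values in $[-1,1]$ and variance bounded away from zero.
\end{rem}

\begin{rem}
Since $\EE(f)\leq\E\tau\max_iI_i(f)$, Lemma \ref{upper} shows that every nonconstant real-valued function has a bit of influence at least $\Var f/(16(\E\tau)^2)$. By Corollary \ref{tree_cor}, this is sharp up to an absolute factor. For Boolean functions, the corresponding bound of \cite{OSSS} is $\Var f/\E\tau$.
\end{rem}

\end{document}
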